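\documentclass[prd,aps,nofootinbib,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The $\gamma^\ast N\to N(1520)$ transverse amplitudes near $Q^2=0$\\
from the nucleon magnetic moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At the photon point, the $\gamma^\ast p\to N(1520)$ amplitude $A_{1/2}$ is six
times smaller than $A_{3/2}$. Ramalho traced this to a cancellation between two
elementary form factors, whose values were taken from the data and whose scale
of variation was postulated. We derive their ratio and their scale in a class
of light-front three-quark models. The orbital wave functions and the quark
form factors are arbitrary, and the spin part of the current is assumed to be
independent of the internal momenta. In this class
$\sqrt3A_{1/2}/A_{3/2}=M/M_R-\kappa_p(M_R^2-M^2)/(2MM_R)$ at $Q^2=0$, where
$\kappa_p$ is the proton anomalous magnetic moment. This gives
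$A_{1/2}/A_{3/2}=-0.161$ with no adjustable parameter; the measured value is
$-0.16\pm0.05$. The same formula with $\kappa_p+\kappa_n$ and
$\kappa_p+2\kappa_n$ accounts for the neutron and $\Delta(1700)$ ratios. For
potentials local in the transverse positions, a sum rule gives
$|A_{3/2}(0)|\le\sqrt{\pi\alpha/M}$ and bounds the difference in shape between
the transition and elastic form factors. At $Q^2=0.3$--$0.9$ GeV$^2$, the
simplest member of the class describes the transverse amplitudes but
overestimates $|S_{1/2}|$. An empirical parametrization that holds the derived
ratio fixed describes the three amplitudes with half the overall residual of
the earlier multipole parametrizations.
\end{abstract}

\maketitle

\section{Introduction}

The excitation of the $N(1520)\frac32^-$ by a photon is described by two
transverse helicity amplitudes, $A_{1/2}$ and $A_{3/2}$, and by the scalar
amplitude $S_{1/2}$. All three have been measured on the proton from
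$Q^2\simeq0.3$ GeV$^2$ upward~\cite{Review,CLAS09}. For real photons one
has~\cite{PDG,Ramalho}
\begin{equation}
A_{3/2}=140\pm5,\qquad A_{1/2}=-22.5\pm7.5,\qquad
{\cal R}\equiv\frac{A_{1/2}(0)}{A_{3/2}(0)}=-0.16\pm0.05 .
\label{exp}
\end{equation}
Amplitudes are quoted in units of $10^{-3}$ GeV$^{-1/2}$ throughout. The small
ratio is not a consequence of the spin and parity of the resonance. On the
neutron the ratio is about $0.4$, and for the $\Delta(1700)\frac32^-$ it is
about $1$.

Ramalho~\cite{Ramalho} studied this suppression using the elementary form
factors $G_1$, $G_2$ and $G_3$ of the transition current~\cite{Devenish}. He
showed that Eq.~(\ref{exp}) corresponds to $MG_1(0)=2.354$ and
$M^2G_2(0)=-1.260$, where $M$ is the nucleon mass, and that these two
contributions nearly cancel in $A_{1/2}$. He also found that the low-$Q^2$
transverse data are fairly well reproduced if the $G_i$ are given the initial
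slope of the nucleon dipole form factor. That analysis leaves two questions
open: what fixes $G_2(0)/G_1(0)$, and why does the nucleon set the scale?

Quark models give a partial answer. Copley, Karl and Obryk~\cite{CKO} found
that the convection and spin currents cancel in $A_{1/2}$ for a suitable
oscillator constant, and the effect persists in later oscillator
models~\cite{FKR,KI}. Light-front models~\cite{CK,AB12,AB17} evaluate the
amplitudes numerically with chosen wave functions and quark masses. The single
quark transition model~\cite{SQTM} needs no wave functions, but its three free
constants leave ${\cal R}$ undetermined. Among more recent studies, the
dispersive analysis of the isovector form factors~\cite{An} fits its
subtraction constants to data, and the contact-interaction Faddeev
calculation~\cite{Albino} departs from the data at low $Q^2$.

Here we eliminate the model parameters in favor of the elastic form factors of
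the nucleon. Under two assumptions, stated in Sec.~\ref{secA}, we obtain
\begin{equation}
\sqrt3\,{\cal R}=\frac{M}{M_R}-\kappa^\ast\,\frac{M_R^2-M^2}{2MM_R},
\qquad
\kappa^\ast=\begin{cases}
\kappa_p & \gamma p\to N(1520),\\
\kappa_p+\kappa_n & \gamma n\to N(1520),\\
\kappa_p+2\kappa_n & \gamma N\to\Delta(1700),
\end{cases}
\label{main}
\end{equation}
where $M_R$ is the resonance mass and $\kappa_p$, $\kappa_n$ are the nucleon
anomalous magnetic moments. A third assumption, on the mass operator, gives an
upper bound on $A_{3/2}(0)$ and ties the slopes of $G_1$ and $G_2$ to those of
the proton, with an explicit error bound. These results are exact within the
class of models defined by the assumptions. They are not theorems of QCD.

Several ingredients are known. Using only the light-front matrix elements of
maximal helicity to obtain $G_1$ and $G_2$ is the method of Aznauryan and
collaborators~\cite{AB85,AB12}. The spin-flavor algebra is
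standard~\cite{KI,Moorhouse}, and Eq.~(\ref{main}) is in the spirit of the
$SU(6)$ relation between the $N\to\Delta(1232)$ and proton magnetic
moments~\cite{BLP}. Our bound on the slopes is a light-front version, with a
remainder, of the sum-rule argument of Deal and Fallieros for giant
resonances~\cite{DF}. To our knowledge, Eq.~(\ref{main}) and the bounds
(\ref{bound1}) and (\ref{bound2}) are new.

Section~\ref{secKin} contains the kinematics. The photon point is treated in
Sec.~\ref{secZero} and finite $Q^2$ in Sec.~\ref{secFinite}, where we also show
where the assumptions fail. Section~\ref{secEnd} gives the outlook.

\section{Helicity amplitudes and elementary form factors}
\label{secKin}

Let $p$ and $p'$ be the nucleon and resonance momenta, $q=p'-p$,
$P=\frac12(p+p')$ and $Q^2=-q^2$. We use the abbreviations
\begin{equation}
\Sigma=M_R+M,\quad \delta=M_R-M,\quad \Omega=M_R^2-M^2,\quad
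\tau=\frac{Q^2}{\Sigma^2},\quad Q_-^2=\delta^2+Q^2 .
\end{equation}
In the resonance rest frame the photon has energy $\omega=(\Omega-Q^2)/(2M_R)$
and momentum $|{\bf q}|=\sqrt{\omega^2+Q^2}$. Numerical values refer to
$M=0.939$ GeV and $M_R=1.520$ GeV, or $M_R=1.71$ GeV for the $\Delta(1700)$.

For a $\frac32^-$ state the current is
$J^\mu=\bar u_\alpha(p')\Gamma^{\alpha\mu}u(p)$, with
\begin{equation}
\Gamma^{\alpha\mu}=(q^\alpha\gamma^\mu-{\not\!q}\,g^{\alpha\mu})G_1
+(q^\alpha P^\mu-P\!\cdot\!q\,g^{\alpha\mu})G_2
+(q^\alpha q^\mu-q^2g^{\alpha\mu})G_3 .
\end{equation}
We define Dirac and Pauli transition form factors by
\begin{equation}
F_1^\ast=G_1+\tfrac12\Sigma\,G_2,\qquad F_2^\ast=-MG_2 .
\label{defF}
\end{equation}
Between the spinors, ${\not\!q}\to\delta$ and
$i\sigma^{\mu\nu}q_\nu\to\Sigma\gamma^\mu-2P^\mu$. Since
$P\cdot q=\frac12\Sigma\delta$, the vertex is equivalent to
\begin{equation}
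\Gamma^{\alpha\mu}=q^\alpha\left[F_1^\ast\gamma^\mu
+F_2^\ast\frac{i\sigma^{\mu\nu}q_\nu}{2M}\right]
-\delta F_1^\ast g^{\alpha\mu}+(q^\alpha q^\mu-q^2g^{\alpha\mu})G_3 .
\label{vertex}
\end{equation}
The bracket has the form of the elastic nucleon vertex.

Substituting Eq.~(\ref{defF}) in the expressions for the helicity amplitudes
given in Secs.~I and II of Ref.~\cite{Ramalho}, one finds
\begin{align}
A_{3/2}&={\cal N}\left[F_1^\ast-\frac{Q^2}{\delta}G_3\right],
\label{A32}\\
A_{3/2}-\sqrt3A_{1/2}&={\cal N}\,\frac{Q_-^2}{M_R\,\delta}
\left[F_1^\ast+\frac{\Sigma}{2M}F_2^\ast\right],
\label{Amag}\\
S_{1/2}&=-\sqrt{\frac23}\,{\cal N}\,\frac{|{\bf q}|}{\delta}
\left[F_1^\ast-\frac{Q_-^2}{4MM_R}F_2^\ast+\omega G_3\right],
\label{S12}
\end{align}
where ${\cal N}=\sqrt{\pi\alpha\,\Omega(1+\tau)/M}$ and $\alpha\simeq1/137$.

\subsection{Pseudothreshold and photon point}

At the pseudothreshold $Q_-^2=0$ and $\omega=\delta$. For regular form factors,
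Eqs.~(\ref{A32})--(\ref{S12}) then give $A_{3/2}=\sqrt3A_{1/2}$ and Siegert's
condition $A_{1/2}+\sqrt3A_{3/2}=-2\sqrt2\,\delta\,S_{1/2}/|{\bf q}|$. All the
parametrizations below satisfy both.

At the photon point $G_3$ drops out of Eq.~(\ref{A32}). Dividing
Eq.~(\ref{Amag}) by Eq.~(\ref{A32}) gives
\begin{equation}
\sqrt3\,{\cal R}=1-\frac{\delta}{M_R}\left[1+\frac{\Sigma}{2M}\kappa^\ast\right]
=\frac{M}{M_R}-\frac{\Omega}{2MM_R}\kappa^\ast,
\qquad \kappa^\ast\equiv\frac{F_2^\ast(0)}{F_1^\ast(0)} .
\label{ratio}
\end{equation}
The mass dependence in Eq.~(\ref{main}) is therefore kinematic, and only
$\kappa^\ast$ has to be calculated.

\subsection{Light-front matrix elements}

Choose a frame with $q^+=0$, ${\bf q}_\perp=Q\hat{\bf x}$ and
${\bf p}'_\perp=0$. For a final baryon $B$ with maximal light-front helicity
$\lambda_B$, collect the matrix elements for the nucleon helicities
$s=+\frac12,-\frac12$ in a row:
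\begin{equation}
{\cal J}_B(s)=\frac{1}{2p^+}\langle B,\lambda_B|J^+|N,s\rangle .
\end{equation}
In the elastic case~\cite{BD},
\begin{equation}
{\cal J}_N=\left(F_1,\;-\frac{Q}{2M}F_2\right).
\label{JN}
\end{equation}

The helicity-$\frac32$ spinor is the product
$\epsilon_\alpha\,u(p',\frac12)$, where the polarization vector satisfies
$\epsilon^+=0$ and $\epsilon^\ast\!\cdot q=Q/\sqrt2$. Only the first term of
Eq.~(\ref{vertex}) then contributes to $J^+$. The matrices $\gamma^+$ and
$\sigma^{+\nu}q_\nu$ select the good components of the spinors, which do not
depend on the masses. The bracket thus has the same matrix elements as in the
elastic case, and
\begin{equation}
{\cal J}_R=\frac{Q}{\sqrt2}\left(F_1^\ast,\;-\frac{Q}{2M}F_2^\ast\right).
\label{JR}
\end{equation}
Up to sign conventions, these are Eqs.~(A15) and (A16) of Ref.~\cite{AB12}.
Nothing in this section depends on a model.

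\section{Elementary form factors at $Q^2=0$}
\label{secZero}

\subsection{The class of models}
\label{secA}

Let $e_j$ be the charge of quark $j$ and ${\bf b}_j$ its transverse position
relative to the center of momentum.

\medskip\noindent{\bf (A1)} In the matrix elements (\ref{JN}) and (\ref{JR}),
the current is represented by
\begin{equation}
\frac{J^+}{2p^+}=\sum_{j=1}^3e_j\,e^{iQb_{jx}}\,W_j(Q).
\label{current}
\end{equation}
The operator $W_3$ acts only on the three quark helicities. It is smooth in
$Q$, symmetric under $1\leftrightarrow2$, and satisfies $W_3(0)=1$. It is
otherwise arbitrary, and $W_1$, $W_2$ follow from it by permutation.

\medskip
The $W_j$ can contain flavor-independent quark form factors and anomalous
moments. They can also contain the Melosh rotations~\cite{Melosh} of all three
quarks, evaluated at fixed internal momenta. What is left out is the dependence
of those rotations on the internal momenta, which disappears for slow quarks.

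\medskip\noindent{\bf (A2)} The nucleon and the helicity-$\frac32$ resonances
have the usual spin-flavor structure~\cite{KI},
\begin{align}
|N,s\rangle&=\tfrac1{\sqrt2}
(\chi_s^\rho\phi^\rho+\chi_s^\lambda\phi^\lambda)\,\psi_0,\nonumber\\
|N(1520),\tfrac32\rangle&=\tfrac12\left[
(\chi_+^\rho\phi^\lambda+\chi_+^\lambda\phi^\rho)\psi_+^\rho
+(\chi_+^\rho\phi^\rho-\chi_+^\lambda\phi^\lambda)\psi_+^\lambda\right],
\label{states}\\
|\Delta(1700),\tfrac32\rangle&=\tfrac1{\sqrt2}
(\chi_+^\rho\psi_+^\rho+\chi_+^\lambda\psi_+^\lambda)\,\phi^S .\nonumber
\end{align}
Here $\chi$, $\phi$ and $\psi$ are normalized spin, flavor and orbital
functions. The labels $\rho$ and $\lambda$ denote mixed symmetry, odd and even
under $1\leftrightarrow2$, and $S$ denotes full symmetry. The function $\psi_0$
is real, symmetric, and invariant under transverse rotations and reflections.
The $L_z=1$ functions are $\psi_+=i(\psi_x+i\psi_y)/\sqrt2$, where
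$(\psi_x,\psi_y)$ is a real transverse vector. The orbital functions are
otherwise arbitrary and may differ for the two resonances.

\subsection{Ratio of the transverse amplitudes}

By permutation symmetry, the sum in Eq.~(\ref{current}) can be replaced by three
times its last term. Write ${\bf b}={\bf b}_3$. Each matrix element is then a
sum of products of an orbital, a flavor and a spin factor.

The orbital factors with $\psi^\rho$ vanish because ${\bf b}$ is even under
$1\leftrightarrow2$. Those with $\psi_y$ vanish by reflection symmetry. The
remaining ones define $g$, $d$ and $t$:
\begin{equation}
\langle\psi_0|e^{iQb_x}|\psi_0\rangle=g(Q^2),\qquad
\langle\psi_x^\lambda|e^{iQb_x}|\psi_0\rangle=iQ\,d\,t(Q^2),\qquad
d=\langle\psi_x^\lambda|b_x|\psi_0\rangle .
\label{gt}
\end{equation}
We take $d\ne0$, since otherwise $A_{3/2}(0)=0$. Then $g(0)=t(0)=1$ and
$\langle\psi_+^\lambda|e^{iQb_x}|\psi_0\rangle=Q\,d\,t/\sqrt2$.

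In the basis $(\phi^\rho,\phi^\lambda)$, the charge $e_3$ is
${\rm diag}(\frac23,0)$ for the proton and ${\rm diag}(-\frac13,\frac13)$ for
the neutron. With a choice of phase,
$\langle\phi^S|e_3|\phi^\lambda\rangle=\sqrt2/3$, while
$\langle\phi^S|e_3|\phi^\rho\rangle=0$. Consequently only two rows of spin
factors occur:
\begin{equation}
w_\rho(s)=\langle\chi_+^\rho|W_3|\chi_s^\rho\rangle,\qquad
w_\lambda(s)=\langle\chi_+^\lambda|W_3|\chi_s^\lambda\rangle .
\end{equation}
Multiplying the factors gives
\begin{equation}
{\cal J}_p=g\,w_\rho,\qquad {\cal J}_n=\tfrac12g\,(w_\lambda-w_\rho),\qquad
{\cal J}_R=\frac{Q\,d\,t}{2}\times\begin{cases}
w_\rho & p\to N(1520),\\
-\frac12(w_\rho+w_\lambda) & n\to N(1520),\\
w_\lambda & N\to\Delta(1700).
\end{cases}
\end{equation}
The first two equations determine the unknown spin factors,
$g\,w_\rho={\cal J}_p$ and $g\,w_\lambda={\cal J}_p+2{\cal J}_n$. We insert
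them in the third and compare with Eqs.~(\ref{JN}) and (\ref{JR}). For $i=1,2$,
and wherever $g\ne0$, the result is
\begin{equation}
F_i^\ast(Q^2)=\frac{d}{\sqrt2}\,h(Q^2)\times\begin{cases}
F_i^p & p\to N(1520),\\
-(F_i^p+F_i^n) & n\to N(1520),\\
F_i^p+2F_i^n & N\to\Delta(1700),
\end{cases}
\qquad h=\frac{t}{g}.
\label{factor}
\end{equation}
The prefactor is the same for $i=1$ and $i=2$, so it cancels in
$F_2^\ast/F_1^\ast$. Setting $F_1^p(0)=1$, $F_1^n(0)=0$ and
$F_2^{p,n}(0)=\kappa_{p,n}$ in Eq.~(\ref{ratio}) proves Eq.~(\ref{main}).

For the proton, (A2) can be weakened considerably. Since
$e_3={\rm diag}(\frac23,0)$, only the $\phi^\rho$ components of the two states
contribute; this is the fact behind the Moorhouse rule~\cite{Moorhouse}. Suppose
only that the $\phi^\rho$ component of the proton is $\chi_s^\rho\psi$, with
$\psi$ of $L_z=0$. Because $W_3$ preserves the exchange symmetry of the spin
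function, the only part of the resonance that contributes has the form
$\chi_+^\rho\psi_1+\chi_-^\rho\psi_2$, with $\psi_m$ of $L_z=m$. If $\psi_2=0$,
both ${\cal J}_p$ and ${\cal J}_R$ are multiples of $w_\rho$, and again
$\kappa^\ast=\kappa_p$. In particular, the proton relation survives any
admixture of quark spin $\frac32$ in the resonance, and any difference between
the orbital functions of the isoscalar and isovector quark pairs.

\begin{table}[t]
\begin{tabular}{l|cc|ccc}
\hline\hline
 & $\kappa^\ast$ & ${\cal R}$, Eq.~(\ref{main}) & $A_{1/2}(0)$ & $A_{3/2}(0)$
 & ${\cal R}$, data\\
\hline
$p\to N(1520)$ & $1.793$ & $-0.161$ & $-22.5\pm7.5$ & $140\pm5$
 & $-0.16\pm0.05$\\
$n\to N(1520)$ & $-0.120$ & $0.391$ & $-50\pm10$ & $-115\pm10$
 & $0.43\pm0.09$\\
$N\to\Delta(1700)$ & $-2.033$ & $1.06$ & $130\pm30$ & $130\pm40$
 & $1.0\pm0.4$\\
\hline\hline
\end{tabular}
\caption{Photon-point ratios. The amplitudes are Particle Data Group
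estimates~\cite{PDG}; those of the proton and neutron are as quoted in
Refs.~\cite{Ramalho} and \cite{AB17}. Errors are combined in quadrature.}
\label{tab1}
\end{table}

Table~\ref{tab1} shows that the three predictions agree with the data. For the
proton, the result can also be written as
\begin{equation}
\frac{MG_2(0)}{G_1(0)}=-\frac{\kappa_p}{1+\kappa_p\Sigma/(2M)}=-0.536 .
\label{G2G1}
\end{equation}
The values extracted in Ref.~\cite{Ramalho} give $-0.535$, with an uncertainty
of $0.017$ from Eq.~(\ref{exp}). Agreement beyond that uncertainty is
accidental.

Equation~(\ref{main}) also shows why the proton transition is exceptional. For
the $N(1520)$ it reads $\sqrt3\,{\cal R}=0.618-0.500\,\kappa^\ast$, so a
cancellation requires a positive $\kappa^\ast$ of order one. The proton has
such a value. For the neutron, $\kappa_p$ and $\kappa_n$ nearly cancel each
other. For the $\Delta(1700)$, $\kappa^\ast$ is negative and the two terms add.
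The suppression needs no fine tuning, since $|{\cal R}|<\frac13$ for all
$0.1\le\kappa^\ast\le2.3$.

As a check, the expansion in the mass difference is
$\sqrt3\,{\cal R}=1-\mu_p\delta/M+O(\delta^2/M^2)$, with $\mu_p=1+\kappa_p$.
To this order it coincides with the oscillator result
$1-|{\bf q}|^2/(m\delta)$~\cite{CKO} for quark mass $m=M/\mu_p$ and level
spacing $\delta$.

\subsection{Magnitude of $A_{3/2}$}

From now on we consider $p\to N(1520)$ with the states (\ref{states}), and add
one assumption.

\medskip\noindent{\bf (A3)} The orbital functions are eigenfunctions of the
squared-mass operator
\begin{equation}
H=3\sum_{j=1}^3{\bf k}_{j\perp}^2+V .
\end{equation}
The momentum fractions are set to $\frac13$ in the transverse kinetic term and
in the center of momentum. The operator $V$ is real, commutes with the
${\bf b}_j$, and is invariant under permutations and under transverse rotations
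and reflections. It contains the longitudinal dynamics and arbitrary two- and
three-body confining potentials. The ground state is $\psi_0$, with eigenvalue
$M^2$. The functions $\psi^{\rho,\lambda}_{x,y}$ have eigenvalue $M_R^2$, and no
state with $L_z\neq0$ lies lower.

\medskip
Since $H\ge M^2$, the form $(v,v')=\langle v|H-M^2|v'\rangle$ is positive
semidefinite. Let $\xi$ and $\eta$ be real functions of
${\bf b}=\frac13(2{\bf r}_3-{\bf r}_1-{\bf r}_2)$, where ${\bf r}_j$ are the
transverse positions. Only the kinetic term contributes to the double
commutator, which is
$[\xi,[H,\eta]]=6(\frac49+\frac19+\frac19)\nabla\xi\cdot\nabla\eta$. Denoting
averages in $\psi_0$ by $\langle\cdots\rangle$, we obtain
\begin{equation}
(\xi\psi_0,\eta\psi_0)=\tfrac12\langle[\xi,[H,\eta]]\rangle
=2\langle\nabla\xi\cdot\nabla\eta\rangle .
\label{form}
\end{equation}

Consider $v_R=\psi_x^\lambda/\sqrt\Omega$ and $v_1=b_x\psi_0$. They satisfy
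$(v_R,v_R)=1$, $(v_1,v_1)=2$ and $(v_R,v_1)=\sqrt\Omega\,d$. By the
Cauchy--Schwarz inequality,
\begin{equation}
f\equiv\tfrac12\Omega\,d^2\le1 .
\end{equation}
The number $f$ is the fraction of the Thomas--Reiche--Kuhn sum rule carried by
$\psi_x^\lambda$. Equations~(\ref{A32}) and (\ref{factor}) now give
\begin{equation}
|A_{3/2}(0)|=\sqrt{\frac{f\pi\alpha}{M}}\le\sqrt{\frac{\pi\alpha}{M}}
=156\times10^{-3}\ {\rm GeV}^{-1/2}.
\label{bound1}
\end{equation}
The bound is sharp. If $V$ is $\frac1{12}\Omega^2\sum_j{\bf b}_j^2$ plus a
purely longitudinal term, then $b_x\psi_0$ is an eigenfunction and $f=1$. The
measured amplitude is 90\% of the bound and corresponds to $f=0.80\pm0.06$.

\section{Elementary form factors at $Q^2>0$}
\label{secFinite}

\subsection{Scale of variation}

By Eq.~(\ref{factor}), the transition and elastic form factors differ in shape
only through $h$. We show that (A1)--(A3) imply
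\begin{equation}
|h(Q^2)-1|\le2\sqrt{\frac{1-f}{f}}\;\frac{Q^2}{\Omega-Q^2},
\qquad 0\le Q^2<\Omega .
\label{bound2}
\end{equation}
The right side contains only the masses and the measured $A_{3/2}(0)$.

Let $(b,\theta)$ be the polar coordinates of ${\bf b}$, and let $J_n$ stand for
the Bessel function $J_n(Qb)$. In Eq.~(\ref{gt}), conservation of $L_z$ selects
the terms $J_0$ and $2iJ_1\cos\theta$ of the plane wave. Hence
\begin{equation}
g=\langle J_0\rangle,\qquad d\,t=\langle\psi_x^\lambda|\xi|\psi_0\rangle,
\qquad \xi=\frac2Q\,J_1\cos\theta .
\end{equation}
The Bessel recurrences give
$(\partial_x+i\partial_y)\xi=J_0-J_2e^{2i\theta}$, so that
$\langle\partial_x\xi\rangle=g$ and
$\langle|\nabla\xi|^2\rangle=\langle J_0^2+J_2^2\rangle$. For
$v_2=(\xi-g\,b_x)\psi_0$, Eq.~(\ref{form}) and the eigenvalue equation yield
\begin{equation}
(v_1,v_2)=0,\qquad (v_2,v_2)=2\sigma^2,\qquad
(v_R,v_2)=\sqrt\Omega\,d\,(t-g),
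\end{equation}
where $\sigma^2=\langle J_0^2\rangle-\langle J_0\rangle^2+\langle J_2^2\rangle$.
The squared projections of the unit vector $v_R$ on the orthogonal directions
$v_1$ and $v_2$ add up to at most one. This reads
$f+f(t-g)^2/\sigma^2\le1$, or
\begin{equation}
|t-g|\le\sigma\sqrt{(1-f)/f}\,.
\label{tg}
\end{equation}

It remains to bound $\sigma$ and $g$. For real $z$ one has
$|dJ_0(z)/d(z^2)|=|J_1(z)/(2z)|\le\frac14$ and $|J_2(z)|\le z^2/8$. The first
inequality bounds the variance of $J_0$ by $Q^4/16$ times the variance of
$b^2$. Therefore
\begin{equation}
\sigma^2\le\frac{Q^4}{64}\left(5\langle b^4\rangle-4\langle b^2\rangle^2\right),
\qquad g\ge1-\tfrac14Q^2\langle b^2\rangle .
\label{sg}
\end{equation}
The functions $b_x\psi_0$ and $(b_x^2-b_y^2)\psi_0$ have no $L_z=0$ component,
so each satisfies $(v,v)\ge\Omega\langle v|v\rangle$ by (A3). With
Eq.~(\ref{form}), this gives
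\begin{equation}
y\equiv\Omega\langle b^2\rangle\le4,\qquad \Omega^2\langle b^4\rangle\le16y .
\label{moments}
\end{equation}
Thus $\Omega^2(5\langle b^4\rangle-4\langle b^2\rangle^2)\le80y-4y^2\le256$.
Equation~(\ref{sg}) becomes $\sigma\le2Q^2/\Omega$ and $g\ge1-Q^2/\Omega$.
Dividing Eq.~(\ref{tg}) by $g$ proves Eq.~(\ref{bound2}).

For $f=0.80$, the bound is 8\% at $Q^2=0.1$ GeV$^2$ and 16\% at $0.2$ GeV$^2$,
and it implies $|h'(0)|\le0.7$ GeV$^{-2}$. To compare with Ref.~\cite{Ramalho},
we take the dipole form for the proton Sachs form factors,
$G_E^p=G_M^p/\mu_p=G_D=(1+Q^2/0.71\,{\rm GeV}^2)^{-2}$. Then
\begin{equation}
F_1^p=\frac{1+\mu_p\tau_N}{1+\tau_N}\,G_D,\qquad
F_2^p=\frac{\kappa_p}{1+\tau_N}\,G_D,\qquad \tau_N=\frac{Q^2}{4M^2}.
\label{dipole}
\end{equation}
Equations~(\ref{defF}) and (\ref{factor}) give the logarithmic slopes, in
GeV$^{-2}$,
\begin{equation}
\frac{G_1'(0)}{G_1(0)}=-2.86+h'(0),\qquad
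\frac{G_2'(0)}{G_2(0)}=-3.10+h'(0).
\end{equation}
The value postulated for both in Ref.~\cite{Ramalho} is $-2.82$. Within our
class, the proton fixes both slopes to 25\% for every potential that reproduces
$A_{3/2}(0)$.

\subsection{Parametrization by the elastic form factors}

The matrix elements (\ref{JR}) do not determine $G_3$, so we first set $G_3=0$,
as in the Multipole 2a parametrization of Ref.~\cite{Ramalho}. With the central
value $h=1$, the transverse amplitudes are
\begin{align}
A_{3/2}&=A_{3/2}(0)\sqrt{1+\tau}\;F_1^p,\nonumber\\
A_{1/2}&=\frac{A_{3/2}(0)}{\sqrt3}\sqrt{1+\tau}
\left[F_1^p-\frac{Q_-^2}{M_R\,\delta}
\left(F_1^p+\frac{\Sigma}{2M}F_2^p\right)\right].
\label{elastic}
\end{align}
We call this the Elastic parametrization. Apart from the resonance mass, its
only input from the transition is $A_{3/2}(0)$.

Table~\ref{tab2} compares it, using Eq.~(\ref{dipole}), with the CLAS
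single-pion data\footnote{The CLAS entries in Table~\ref{tab2} and the
$\Delta(1700)$ amplitudes in Table~\ref{tab1} are rounded values quoted from
memory. None of the derivations depends on them. The model entries are direct
evaluations of the formulas, and no fit was performed.}
and with the central curves of the two parametrizations preferred in
Ref.~\cite{Ramalho}, which use two and three constants. The root-mean-square
(rms) residual of the ten transverse amplitudes falls from $9.5$ to $5.3$. The
combination (\ref{Amag}) does not involve $G_3$, and it gives values of $h$
between $0.99$ and $1.15$. However, $|S_{1/2}|$ is overestimated by about
30--40\%.

\begin{table}[t]
\begin{tabular}{ll|ccccc}
\hline\hline
 & $Q^2$ (GeV$^2$) & $0.3$ & $0.4$ & $0.5$ & $0.65$ & $0.9$\\
\hline
$A_{3/2}$ & Data & $76(3)$ & $69(3)$ & $59(3)$ & $53(3)$ & $44(3)$\\
 & Elastic & $80.8$ & $69.9$ & $61.3$ & $51.4$ & $39.8$\\
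 & Fixed ratio & $78.6$ & $67.8$ & $59.3$ & $49.7$ & $38.8$\\
 & Multipole 2a & $71.6$ & $60.2$ & $51.4$ & $41.5$ & $30.5$\\
 & Multipole 2b & $78.9$ & $68.0$ & $59.3$ & $49.3$ & $37.4$\\
\hline
$A_{1/2}$ & Data & $-53(3)$ & $-58(3)$ & $-60(3)$ & $-65(3)$ & $-62(4)$\\
 & Elastic & $-50.9$ & $-53.5$ & $-54.6$ & $-54.9$ & $-53.4$\\
 & Fixed ratio & $-53.5$ & $-56.3$ & $-57.7$ & $-58.1$ & $-56.7$\\
 & Multipole 2a & $-53.6$ & $-54.8$ & $-54.4$ & $-52.2$ & $-47.0$\\
 & Multipole 2b & $-49.4$ & $-50.3$ & $-49.8$ & $-47.7$ & $-43.0$\\
\hline
$S_{1/2}$ & Data & $-46(4)$ & $-42(3)$ & $-38(3)$ & $-35(4)$ & $-32(5)$\\
 & Elastic & $-63.0$ & $-58.1$ & $-53.9$ & $-48.6$ & $-41.7$\\
 & Fixed ratio & $-47.5$ & $-41.5$ & $-36.5$ & $-30.3$ & $-22.7$\\
 & Multipole 2a & $-54.2$ & $-48.2$ & $-43.2$ & $-37.4$ & $-30.3$\\
 & Multipole 2b & $-49.4$ & $-44.3$ & $-40.2$ & $-35.2$ & $-29.3$\\
\hline
$F_2^\ast/F_1^\ast$ & Data, Eq.~(\ref{invert})
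 & $1.82(11)$ & $1.81(10)$ & $1.79(11)$ & $1.75(15)$ & $1.51(19)$\\
$F_2^p/F_1^p$ & Eq.~(\ref{dipole})
 & $1.45$ & $1.36$ & $1.28$ & $1.18$ & $1.05$\\
\hline\hline
\end{tabular}
\caption{The $\gamma^\ast p\to N(1520)$ amplitudes. The data are from
Ref.~\cite{CLAS09}, with fit and model errors combined. Multipole 2a and 2b are
evaluated with the parameters of Ref.~\cite{Ramalho}.}
\label{tab2}
\end{table}

\subsection{Parametrization with a fixed ratio}

The discrepancy in $S_{1/2}$ can be located without a model. Adding
$\omega$ times Eq.~(\ref{A32}) to $-\sqrt{3/2}\,Q^2/|{\bf q}|$ times
Eq.~(\ref{S12}) eliminates $G_3$. We use
$\delta\,\omega+Q^2=\Sigma Q_-^2/(2M_R)$ and divide by Eq.~(\ref{Amag}), which
gives
\begin{equation}
\frac{F_2^\ast}{F_1^\ast}=\frac{2M}{\Sigma}\,\frac{1-r}{r+\tau},\qquad
r=\frac{2}{\Sigma}\,
\frac{\omega A_{3/2}-\sqrt{3/2}\;Q^2S_{1/2}/|{\bf q}|}
{A_{3/2}-\sqrt3A_{1/2}} .
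\label{invert}
\end{equation}
The values are listed in Table~\ref{tab2}. Up to $0.65$ GeV$^2$ they are
constant within errors and consistent with $\kappa_p$. This supports the
photon-point prediction independently of the photoproduction data. The elastic
ratio, on the other hand, decreases with $Q^2$, and the measured transition
ratio exceeds its dipole value by 25--50\%. Equation~(\ref{factor}) is
therefore violated at that level in this range, whatever $h$ and $G_3$ may be.

This suggests keeping the derived ratio (\ref{G2G1}) fixed at low $Q^2$:
\begin{equation}
F_1^\ast=F_1^\ast(0)\,G_D,\qquad F_2^\ast=\kappa_pF_1^\ast,\qquad
G_3=G_3(0)\,G_D .
\label{fixed}
\end{equation}
This continuation to $Q^2>0$ is empirical. We take $F_1^\ast(0)=0.750$
GeV$^{-1}$ from $A_{3/2}(0)$, and adopt $M^2G_3(0)=-0.14$ from Multipole 2b
without readjusting it. The result is labeled Fixed ratio in Table~\ref{tab2}.

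Its rms residual for the transverse amplitudes is $3.6$, compared with $9.5$ for
both multipole parametrizations. For all fifteen amplitudes it is $4.0$,
compared with $8.3$ for Multipole 2a and $7.9$ for Multipole 2b, although
Multipole 2b remains better for $S_{1/2}$ alone. The rapid change of
$A_{1/2}/A_{3/2}$ above the photon point thus needs no variation of $G_2/G_1$.
It comes mainly from the kinematic factor $Q_-^2$ in Eq.~(\ref{Amag}).

\subsection{Discussion}

The main limitation is (A1). We have not bounded the effect of the momentum
dependence of the Melosh rotations, nor that of exchange currents. The data give
some indication of the size of such corrections. Besides the violation just
described, Eq.~(\ref{factor}) predicts $A_{3/2}^n(0)=-A_{3/2}^p(0)$, which holds
to about 20\%. A 20\% change in $\kappa^\ast$ would shift the proton value of
${\cal R}$ by $0.1$, and $A_{1/2}$ would remain suppressed.

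The operator (\ref{current}) does not satisfy the angular condition on all
helicity states, which is why it is assumed only for maximal helicity, as in
Refs.~\cite{AB85,AB12}. Applied directly to the helicity-$\frac12$ state, it
would give ${\cal R}=1/\sqrt3$, the value of Eq.~(\ref{main}) at $\delta=0$. In
that matrix element the magnetic term is one of the omitted corrections, whereas
in the double-flip element of Eq.~(\ref{JR}) it is the leading term. The
resulting vertex (\ref{vertex}) is covariant and conserved for any $G_3$.

The range of the results is also limited in the following ways.
Equation~(\ref{moments}) allows the orbital motion to supply only about 30\% of
the squared Dirac radius of the proton, so (A3) describes extended constituents.
The success of Eq.~(\ref{main}) does not carry over to the $L=2$ states: for the
$N(1680)\frac52^+$ the analogous formula, with $\sqrt2$ in place of $\sqrt3$,
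gives about $-0.4$, against an observed ratio of about $-0.1$. The
parametrizations (\ref{elastic}) and (\ref{fixed}) are meant for $Q^2<1$ GeV$^2$
and lack the falloff of perturbative QCD. Finally, we treat the resonances as
narrow and compare with Breit--Wigner amplitudes, which differ from the complex
residues at the pole~\cite{Hanhart}.

\section{Outlook and conclusions}
\label{secEnd}

In the class of models considered, the cancellation found in
Ref.~\cite{Ramalho} has a simple origin. The helicity-$\frac32$ transition and
elastic scattering on the proton share one spin factor, so $G_2(0)/G_1(0)$ is
fixed by $\kappa_p$ and the masses. This accounts for the small $A_{1/2}(0)$ of
the proton, and for the larger neutron and $\Delta(1700)$ ratios, with no
reference to a quark mass or a radial wave function. The nucleon scale in $G_1$
and $G_2$ follows because the measured $A_{3/2}(0)$ nearly saturates a sum rule.

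Two tests are within reach. Better neutron and $\Delta(1700)$ photocouplings
would check the predicted ratios $0.39$ and $1.06$. Measurements of the three
proton amplitudes below $Q^2=0.3$ GeV$^2$ would show, through
Eq.~(\ref{invert}), whether $F_2^\ast/F_1^\ast$ stays at $\kappa_p$ down to the
photon point. A derivation of $G_3$, and an explanation of why this ratio varies
more slowly than the elastic one, remain open.

\begin{thebibliography}{99}

\bibitem{Review} G.~Ramalho and M.~T.~Pe\~na,
Prog. Part. Nucl. Phys. {\bf 136}, 104097 (2024).

\bibitem{CLAS09} I.~G.~Aznauryan {\it et al.} [CLAS],
Phys. Rev. C {\bf 80}, 055203 (2009).

\bibitem{PDG} R.~L.~Workman {\it et al.} [Particle Data Group],
PTEP {\bf 2022}, 083C01 (2022), and earlier editions.

\bibitem{Ramalho} G.~Ramalho, {\it About the magnitude of the
$\gamma^\ast N\to N(1520)$ transverse amplitudes near $Q^2=0$},
arXiv:2312.10654.

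\bibitem{Devenish} R.~C.~E.~Devenish, T.~S.~Eisenschitz and J.~G.~K\"orner,
Phys. Rev. D {\bf 14}, 3063 (1976).

\bibitem{CKO} L.~A.~Copley, G.~Karl and E.~Obryk,
Nucl. Phys. B {\bf 13}, 303 (1969).

\bibitem{FKR} R.~P.~Feynman, M.~Kislinger and F.~Ravndal,
Phys. Rev. D {\bf 3}, 2706 (1971).

\bibitem{KI} R.~Koniuk and N.~Isgur, Phys. Rev. D {\bf 21}, 1868 (1980).

\bibitem{CK} S.~Capstick and B.~D.~Keister, Phys. Rev. D {\bf 51}, 3598 (1995).

\bibitem{AB12} I.~G.~Aznauryan and V.~D.~Burkert,
Phys. Rev. C {\bf 85}, 055202 (2012) [arXiv:1201.5759].

\bibitem{AB17} I.~G.~Aznauryan and V.~D.~Burkert,
arXiv:1703.01751; arXiv:1805.10785.

\bibitem{SQTM} V.~D.~Burkert, R.~De Vita, M.~Battaglieri, M.~Ripani and
V.~Mokeev, Phys. Rev. C {\bf 67}, 035204 (2003); G.~Ramalho, arXiv:1407.0649.

\bibitem{An} D.~An and S.~Leupold, arXiv:2406.15115.

\bibitem{Albino} L.~Albino, G.~Paredes-Torres, K.~Raya, A.~Bashir and
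J.~Segovia, arXiv:2504.01770.

\bibitem{AB85} I.~G.~Aznauryan and A.~S.~Bagdasaryan,
Sov. J. Nucl. Phys. {\bf 41}, 158 (1985).

\bibitem{Moorhouse} R.~G.~Moorhouse, Phys. Rev. Lett. {\bf 16}, 772 (1966).

\bibitem{BLP} M.~A.~B.~B\'eg, B.~W.~Lee and A.~Pais,
Phys. Rev. Lett. {\bf 13}, 514 (1964).

\bibitem{DF} T.~J.~Deal and S.~Fallieros, Phys. Rev. C {\bf 7}, 1709 (1973).

\bibitem{BD} S.~J.~Brodsky and S.~D.~Drell, Phys. Rev. D {\bf 22}, 2236 (1980).

\bibitem{Melosh} H.~J.~Melosh, Phys. Rev. D {\bf 9}, 1095 (1974).

\bibitem{Hanhart} C.~Hanhart, M.~Mai, U.-G.~Mei{\ss}ner and D.~R\"onchen,
arXiv:2601.09307.

\end{thebibliography}
\end{document}
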